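\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{remark}[definition]{Remark}
\newtheorem{hyp}[definition]{Hypothesis}
\newtheorem{mtheorem}{Theorem}
\def\<{\langle}
\def\>{\rangle}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E}
\newcommand{\Lo}{\mathcal L}
\newcommand{\HH}{\mathcal H}
\newcommand{\PP}{\mathcal P}
\newcommand{\ov}{\overline}
\newcommand{\claim}[2]{\medskip\noindent(#1)\;\;\textit{#2}\par\medskip}

\title{Minimal Fusion Systems for Primes at Least Five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A saturated fusion system is minimal if it has no non-trivial normal $p$-subgroup and all of its $p$-local subsystems are solvable. We show that, for $p\geq5$, a minimal fusion system has an abelian pearl, or comes from a group of Lie type of rank $2$ in characteristic $p$, or comes from the Harada--Norton group. We deduce the complete list of minimal non-solvable fusion systems for these primes. There are three for each $p\geq 11$, and four for each of $p=5$ and $p=7$. For $p=3$ we construct infinitely many.
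\end{abstract}

\section{Introduction}

Thompson's work on N-groups \cite{T1} has two well-known outcomes. The first is the list of simple groups whose local subgroups are solvable. The second is the list of minimal simple groups, which gives a test for the solvability of an arbitrary finite group. We prove analogs of both results for fusion systems at primes $p\geq 5$.

\textbf{In this introduction $\F$ is a saturated fusion system on a finite $p$-group $S\neq 1$.} Following Aschbacher \cite{A1}, $\F$ is \textit{solvable} if $O_p(\F/R)\neq1$ for all strongly closed subgroups $R\neq S$. A \textit{section} of $\F$ is a system obtained by repeatedly passing to saturated subsystems and to factor systems.

\begin{definition}
The system $\F$ is \textbf{minimal} if $O_p(\F)=1$ and the normalizer of each non-trivial fully normalized subgroup is solvable. It is \textbf{minimal non-solvable} if it is not solvable but all of its proper sections are.
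\end{definition}

Minimal systems were introduced by Henke \cite{H1}. She studied those in which one proper saturated subsystem contains all $p$-local subsystems containing $N_\F(S)$. She classified them for $p=2$, and for odd $p$ she determined one of their $p$-local subsystems. Aschbacher \cite{A2} proved an N-group theorem for $2$-fusion systems with solvable automizers. We make neither of these assumptions. To state the result we need the following notion, due to Grazian \cite{Gr} for $q=p$.

\begin{definition}
A \textbf{pearl} of $\F$ is a centric elementary abelian subgroup $Q$ of order $q^2$ which is a natural module for a normal subgroup $SL_2(q)$ of $Aut_\F(Q)$. A \textbf{pearl pair} consists of two distinct pearls normalizing each other.
\end{definition}

\begin{mtheorem}\label{A}
Let $p\geq5$ and let $\F$ be minimal. Then one of the following holds.
\begin{itemize}
\item[(a)] $\F$ has a pearl pair.
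\item[(b)] $\F\cong\F_S(G)$, where $F^*(G)$ is $PSp_4(q)$, $U_4(q)$, $U_5(q)$, $G_2(q)$ or ${}^3D_4(q)$ for a power $q$ of $p$, and $|G:F^*(G)|$ is prime to $p$.
\item[(c)] $p=5$ and $\F$ is the fusion system of $HN$ or $Aut(HN)$.
\end{itemize}
The systems in (b) and (c) are minimal.
\end{mtheorem}

So every exotic minimal system at these primes has a pearl. Case (a) contains the systems of $L_3(q)$, and we do not reduce it to a list. A pearl of order $p^2$ forces $S$ to have maximal class, a situation studied in \cite{Gr,GP}. For larger pearls see \cite{CP,GPSB}. However, (a) is precise enough to give the analog of Thompson's second list.

\begin{mtheorem}\label{B}
For $p\geq5$, the minimal non-solvable fusion systems are precisely
\begin{itemize}
\item[(a)] the $p$-fusion systems of $L_3(p)$ and $PSp_4(p)$,
\item[(b)] an exotic system $\PP(p)$ on a group of order $p^4$,
\item[(c)] the $5$-fusion system of the Harada--Norton group $HN$, and
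\item[(d)] the $7$-fusion system of the Held group $He$.
\end{itemize}
Thus $\F$ is solvable if and only if none of these is a section of $\F$.
\end{mtheorem}

The system $\PP(p)$ is described in Section~\ref{MinNon}; it is one of the systems in \cite{O}. For $p=3$ there is no finite list of this kind.

\begin{mtheorem}\label{C}
For every $k\geq1$ and $q=3^{2^k}$ there is an exotic minimal non-solvable fusion system on a group of order $q^4$.
\end{mtheorem}

We do not classify the minimal systems for $p=3$. Unlike the results of \cite{H1}, Theorems~\ref{A} and~\ref{B} depend on the classification of finite simple groups.

The closest earlier result for odd primes is van Beek's classification \cite{vB3} of systems generated by the normalizers of two invariant essential subgroups. Our main task is to produce a configuration of rank $2$ in the first place. We work in a locality, as proposed in \cite{H2}. Several arguments adapt known ones. The use of $\<V,V^g\>$ and of the normal closure of $O_p(C(R))$ comes from \cite{MSS}. The count in Lemma~\ref{b>1} is a form of Stellmacher's $qrc$-lemma \cite{St}. The subgroups $U$, $W$ and $A$ in Section~\ref{Nat} are those familiar from symplectic amalgams \cite{PR}.

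Theorem~\ref{A} is proved in Section~\ref{Class}, and Theorems~\ref{B} and~\ref{C} in Section~\ref{MinNon}. Maps are written on the right, and $q$ always denotes a power of $p$. Unexplained notation is as in \cite{H1}, whose arXiv numbering we use. In particular, $J(S)$ is generated by the elementary abelian subgroups of maximal order.

\section{Localities}

\textbf{Throughout Sections 2--7 let $p\geq5$ and let $\F$ be a minimal fusion system on $S$.}

Solvable systems are constrained, and their saturated subsystems are solvable \cite[Theorem 2.10]{H1}. So by \cite[Theorem A]{H2} there is a locality $\Lo$ over $\F$ whose objects are all subgroups $1\neq X\leq S$, and in which $N(X):=N_\Lo(X)$ is a finite group of characteristic $p$. Set $C(X):=C_\Lo(X)$.

We use the following facts \cite{C2,H2}. Every subgroup of $\Lo$ lies in some $N(X)$, and every $p$-subgroup is conjugate into $S$. Every $\F$-morphism on $X$ is conjugation by some $g\in\Lo$, and $g$ conjugates $N(X)$ isomorphically onto $N(X^g)$. If $X$ is fully normalized, then $N(X)$ is a model for $N_\F(X)$. Hence every section of a subgroup of $\Lo$ has a solvable $p$-fusion system.

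A \textbf{parabolic} is a subgroup of $\Lo$ containing $S$. It has characteristic $p$, and it is generated by its normalizer of $S$ and its minimal parabolic subgroups over $S$. A normal subgroup of a minimal parabolic $H$ contains $O^p(H)$ or is $p$-closed \cite[Section 4]{H1}. Set
$$Z:=\Omega(Z(S)),\qquad Z_J:=\Omega(Z(J(S))),\qquad B(S):=C_S(Z_J).$$
The subgroups $J(S)$ and $B(S)$ are weakly closed. Thus $N(B(S))\leq N(J(S))\leq N(Z_J)$, and $N(B(S))$ controls fusion in $Z_J$. If a subgroup $G$ of $\Lo$ contains $B(S)$, then
$$G=J(G)N_G(J(S))=B(G)N_G(B(S)),$$
where $J(G)=\<J(S)^G\>$ and $B(G)=\<B(S)^G\>$. By Glauberman's $ZJ$-Theorem, every $p$-solvable parabolic lies in $N(Z_J)$; see \cite{Al} for this version.

For a group $G$ of characteristic $p$ with Sylow $p$-subgroup $T$, set $Z_G:=\<\Omega(Z(T))^G\>$. This subgroup is elementary abelian, and $O_p(G/C_G(Z_G))=1$.

\begin{lemma}\label{Layer}
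Let $1\neq W\leq S$ and $V,A\leq N_S(W)$. Suppose $V$ is a minimal normal subgroup of $N(V)\cap N(W)$, and $A$ normalizes $V$. Assume that either $A$ is conjugate in $N(W)$ to a subgroup of $V$, or $A\cap V\neq1$ and $A$ is a minimal normal subgroup of $N(A)\cap N(W)$. Then $[V,A]=1$.
\end{lemma}

\begin{proof}
We may assume that $W$ is fully normalized. As $N_\F(W)$ is solvable, $N_S(W)$ has a series $1=T_0<T_1<\cdots$ of strongly closed subgroups with abelian factors. Choose $i$ minimal with $V\cap T_i\neq1$. Then $V\leq T_i$, and in both cases $A\leq T_i$. So $[V,A]\leq V\cap T_{i-1}=1$.
\end{proof}

A quasisimple group is said to be \textbf{of Lie type} if its central quotient is $L_2(q)$ or $U_3(q)$. The other groups of Lie type in characteristic $p$ have non-solvable $p$-fusion systems. In such a group, a \textbf{root subgroup} is the center of a Sylow $p$-subgroup, a \textbf{Borel subgroup} is the normalizer of a Sylow $p$-subgroup, and a \textbf{torus} is a complement in a Borel subgroup. These are taken with respect to $S$ whenever that makes sense.

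Two parabolics $G_1,G_2$ form a \textbf{weak BN-pair} if they lie in no common parabolic and, for $B_0=G_1\cap G_2$, there are subgroups $K_i\unlhd G_i$ such that $G_i=K_iB_0$, $K_i/O_p(K_i)$ is of Lie type, and $K_i\cap B_0=N_{K_i}(S\cap K_i)$.

\begin{theorem}\label{DS}
The amalgam of a weak BN-pair is isomorphic to that of two maximal parabolic subgroups of a group $G$ with $F^*(G)$ one of $L_3(q)$, $PSp_4(q)$, $U_4(q)$, $U_5(q)$, $G_2(q)$, ${}^3D_4(q)$. Moreover, $\F_S(G)\leq\F$ and $S\leq F^*(G)$.
\end{theorem}

\begin{proof}
The first statement is \cite[Theorem A]{DS}. By the theorems of Borel--Tits and Alperin, the two parabolic subgroups generate $\F_S(G)$. If $S\not\leq F^*(G)$, then $S$ contains a field automorphism of order $p$. Its centralizer has a non-solvable fusion system, contrary to the minimality of $\F$.
\end{proof}

We will refer to the following property.

\medskip
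$(*)$\;\; $\F$ has a pearl pair, or $S$ is isomorphic to a Sylow $p$-subgroup of some $G_2(q)$ or ${}^3D_4(q)$.
\medskip

If in Theorem~\ref{DS} the group $Z_{G_1}$ contains a natural $SL_2(q)$-module for $K_1$, then $F^*(G)$ is $L_3(q)$, $G_2(q)$ or ${}^3D_4(q)$. In these three cases $(*)$ holds.

\section{Modules and simple groups}

Throughout this section let $G$ be a finite group with $O_p(G)=1$ and solvable $p$-fusion system, and let $V$ be a faithful $GF(p)G$-module. A subgroup $A$ is \textbf{quadratic} if $[V,A,A]=1$, and \textbf{cubic} if $[V,A,A,A]=1$.

\begin{theorem}\label{Quad}
\begin{itemize}
\item[(a)] The quadratic elements of $G$ generate a central product of components $K\cong SL_2(q_K)$ or $SU_3(q_K)$, which we call the \textbf{quadratic components}. For each of them $V=C_V(K)\times[V,K]$, and the $K$-composition factors of $[V,K]$ are natural modules.
\item[(b)] The best offenders in $G$ generate the product of those quadratic components $K\cong SL_2(q_K)$ for which $[V,K]$ is irreducible.
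\end{itemize}
\end{theorem}

\begin{proof}
For (a), apply Thompson's theorem on quadratic pairs \cite{T2,C1}, together with the list of modules in \cite{PSu}, to the composition factors of $V$. The splitting holds in every $K$-module whose composition factors are natural or trivial, because natural modules have trivial first cohomology \cite{JP}. Part (b) is the General FF-Module Theorem \cite{MS}.
\end{proof}

The modules $[V,K]$ in (b) are the \textbf{lines} of $V$. They generate their direct product. The $1$-dimensional $GF(q_K)$-subspaces of a line are its \textbf{points}. For a quadratic component $K$, let $m(K)$ be the composition length of $[V,K]$ if $K\cong SL_2(q_K)$, and twice this length otherwise.

\begin{remark}\label{Count}
A quadratic subgroup $A$ lies in a product of root subgroups of the quadratic components $K$ with $[K,A]\neq1$. No two of these act non-trivially on the same composition factor of their product. Hence $|V/C_V(A)|\geq\prod q_K^{m(K)}\geq|A|$, where the product runs over these components.
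\end{remark}

By the Hall--Higman Theorem \cite{HH}, an element of order $p$ which acts non-trivially on a $p'$-subgroup of $G$ has minimal polynomial of degree at least $p-1\geq4$. So a cubic subgroup centralizes $O_{p'}(G)$, normalizes each component, and induces inner automorphisms on each component of Lie type.

\begin{lemma}\label{2F}
Let $A\neq1$ be an elementary abelian cubic subgroup with $|V/C_V(A)|\leq|A|^2$. Then $[K,A]\neq1$ for some component $K$ of Lie type. If $G=K$ and $V$ is irreducible, then $V$ is a natural module for $SL_2(q)$, $SU_3(q)$, $\Omega_3(q)$ or $\Omega_4^-(q)$.
\end{lemma}

\begin{proof}
If $F^*(G)$ is quasisimple and $V$ is irreducible, this is part of the classification of $2F$-modules \cite{GM,GLM}. In general, choose $A$ minimal and let $K$ be a component with $[K,A]\neq1$. Set $A_1=C_A(K)$. By minimality, $|C_V(A_1)/C_V(A)|\leq|A/A_1|^2$. By the $P\times Q$-Lemma, $K$ acts non-trivially on some $KA$-composition factor of $C_V(A_1)$. Apply the first case to this factor.
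\end{proof}

\begin{lemma}\label{Opp}
Let $L\cong SL_2(q)$ be generated by Sylow $p$-subgroups $T$ and $T^g$. Suppose $L$ acts on an elementary abelian $p$-group $N=N_1\times N_1^g$ with $[N,T]\leq N_1\leq C_N(T)$. Then all composition factors of $N$ are natural, and $C_N(x)=N_1$ for all $x\in T^\#$.
\end{lemma}

\begin{proof}
The group $C_{N_1^g}(T)$ is centralized by $L$, so it lies in $N_1^g\cap N_1=1$. Thus $C_N(T)=N_1$ and $C_N(L)=1$. By Theorem~\ref{Quad}(a) the composition factors are natural, and so $|C_N(x)|\leq|N|^{1/2}=|N_1|$.
\end{proof}

Let $h$ generate a torus of $SL_2(q)$, and suppose $h$ acts as $\lambda\in GF(q)$ on the fixed points of the root subgroup in the natural module. A $GF(p)\<h\>$-module has \textbf{type $k$} if it is a sum of copies of $GF(q)$ on which $h$ acts as $\lambda^k$. As $p\geq5$, the types $-1,0,1,2$ are distinct, and so are the types $0,1,2,3$.

\begin{theorem}\label{Simple}
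Let $K$ be a non-abelian simple group and $1\neq T\in Syl_p(K)$.
\begin{itemize}
\item[(a)] $N_K(T)$ is not a $p$-group.
\item[(b)] A $p$-automorphism of $K$ centralizing $T$ is inner.
\item[(c)] Every proper strongly closed subgroup of $T$ lies in $\Phi(T)$.
\item[(d)] Suppose $T$ is elementary abelian and $K\not\cong L_2(q)$. Then $p\nmid|Out(K)|$. If in addition $|T|>p$ and $K$ has a strongly $p$-embedded subgroup, then $|T|=p^2$ and $K$ has no non-trivial projective representation of degree at most $6$ in characteristic $p$.
\end{itemize}
\end{theorem}

\begin{proof}
Part (a) is the Glauberman--Thompson Theorem \cite{Gl}, (b) is \cite{Gro}, and (c) is read off from \cite[Theorem 1.2]{FF}. In (d), a diagonal automorphism of order $p$ would make $T$ non-abelian, and a field automorphism of order $p$ would give $T$ exponent at least $p^2$. In the last statement $K$ is $A_{2p}$, ${}^2F_4(2)'$ or $Fi_{22}$ by \cite[7.6.1]{GLS}.
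\end{proof}

\section{Pearls}\label{Pearls}

A \textbf{block} is a group $K=V\rtimes SL_2(q)$ with $V$ a natural module. Let $T\in Syl_p(K)$ and $R=Z(T)$. The commutator map makes $T/R$ a $2$-dimensional symplectic space over $GF(q)$, on which $Aut(T)$ acts semilinearly. A generator $h$ of a torus in $N_K(T)$ acts as $\lambda$ on $R$. On $T/R$ it has the eigenspace $V/R$ with eigenvalue $\lambda^{-1}$, and a second eigenspace $Y/R$ with eigenvalue $\lambda^2$. The transvections fixing $Y/R$ form a module of type $3$.

If $V\leq S$ is a natural module for a subgroup $SL_2(q)$ of $Aut_\F(V)$, then this subgroup is normal by Theorem~\ref{Quad}(b). So $Aut_\F(V)\leq\Gamma L_2(q)$.

\begin{lemma}\label{Split}
Let $K,K^*$ be blocks in $\Lo$ with Sylow $p$-subgroups $T,T^*$, and set $V=O_p(K)$, $V^*=O_p(K^*)$. Suppose $R:=[V,V^*]\neq1$ and
$$T_1=T\times D=T^*\times D^*\leq S,\quad\mbox{where }[K,D]=[K^*,D^*]=1.$$
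Then $R=T_1'$. Moreover, $D=1$ if (i) $T_1$ and $V$ are normal in $S$, or (ii) $N(VD)$ normalizes $K$.
\end{lemma}

\begin{proof}
We have $R=Z(T)=Z(T^*)$. The normal subgroup $D\cap V^*$ of $T_1$ meets $C_{V^*}(T_1)=R$ trivially, so it is trivial and $[D,V^*]=1$. By symmetry, $RD=C_{T_1}(VV^*)=RD^*$. Thus $\Phi(D)=\Phi(D^*)$. By Lemma~\ref{Layer}, $D\cap D^*=1$. So $D$ is elementary abelian, $R=T_1'$ and $RD=Z(T_1)$.

Let $I$ be the group of automorphisms of $RD$ which are induced by $N(T_1)$ and centralize $R$ and $RD/R$. Involutions $t\in N_K(T)$ and $t^*\in N_{K^*}(T^*)$ invert $R$ and centralize $D$ and $D^*$, respectively. So $tt^*$ induces an element of $I$. If $I=1$, then $D=D^*$ and hence $D=1$. It remains to show $I=1$.

Assume (i). Then $I$ is induced by $C_S(R)=TC_S(V)$, and thus by $C_S(V)$. Let $I_1$ be the group of automorphisms of $VD$ which are induced by the parabolic $N(VD)\cap N(V)$ and centralize $V$ and $VD/V$. This normal $p$-subgroup is induced by $S$, so it normalizes $RD$. Hence $[VD,I_1]$ is a $K$-submodule of $V$ contained in $R$. This gives $I_1=1$ and $I=1$.

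Assume (ii) and $I\neq1$. Then $I\leq Hom(D,R)$ has type $1$, and no element of $I^\#$ normalizes $D$. Let $N_0$ be the kernel of $N(T_1)$ on the projective line of $T_1/RD$. The stabilizer of the point $VD/RD$ normalizes $D=C_{VD}(K)$. So $I=[I,h]$ is isomorphic to a normal section of $\<h^{N(T_1)}\>N_0/N_0\leq PGL_2(q)$. By Dickson's list of subgroups, this group is $p$-closed. Its Sylow $p$-subgroup covers $I$ and so does not fix $VD/RD$. It therefore fixes the second eigenspace of $h$ and has type $3$, a contradiction.
\end{proof}

\begin{lemma}\label{Unique}
Suppose a proper saturated subsystem $\mathcal N$ of $\F$ contains $\F_S(G)$ for every parabolic $G$. Then $\F$ has a pearl pair.
\end{lemma}

\begin{proof}
By \cite[Theorems 1 and 2]{H1} there is a fully normalized, centric, elementary abelian subgroup $Q$ with $Aut_\F(Q)\not\leq\mathcal N$ such that, for the Thompson subgroup $J$ of $N(Q)$, we have $J/Q\cong SL_2(q)$ and $Q/C_Q(J)$ is a natural module. As $SL_2(q)$ has a central involution and trivial multiplier, $J=K\times D$ with $K=O^p(J)$ a block and $D=C_Q(J)$.

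Set $T_1=S\cap J=J(N_S(Q))$. If $N_S(Q)<S$, then $N_S(T_1)\not\leq N(Q)$. If $Q\unlhd S$, then $N(S)\not\leq N(Q)$, since $Aut_\F(Q)\not\leq\mathcal N$. So there is $x\in N(T_1)$ with $Q^x\neq Q$. Lemma~\ref{Split}(ii), applied to $K$ and $K^x$, gives $D=1$. Hence $Q,Q^x$ is a pearl pair.
\end{proof}

\section{Pushing up}

Let $G$ be a subgroup of $\Lo$ of characteristic $p$ containing $B(S)$. A \textbf{$J$-line} of $G$ is a line of $Z_G$ which is not centralized by $J(S)$. By Theorem~\ref{Quad}(b), $J(G)$ induces on $Z_G$ the direct product of the groups $SL_2(q)$ belonging to the $J$-lines. By a Frattini Argument, the tori of these factors are induced by $N_G(J(S))$. So $J(S)$ induces the product of their root subgroups. For a $J$-line $\ell$, the point $[\ell,J(S)]$ lies in $Z_J$. Hence $B(G)$ normalizes $\ell$ and induces $SL_2(q)$ on it.

\begin{lemma}\label{IsLine}
Let $G$ be as above. Suppose $\ell\leq Z_G$ is normalized but not centralized by $J(S)$, and is a natural module for a subgroup $SL_2(q)$ of $Aut_G(\ell)$. Then $\ell$ is a $J$-line of $G$.
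\end{lemma}

\begin{proof}
The group $K=\<J(S)^{N_G(\ell)}\>$ induces $SL_2(q)$ on $\ell$ and normalizes all $J$-lines. So $\ell=[\ell,K]$ projects injectively to some $J$-line $\ell^*$. The image is not centralized by $J(S)$, so $[\ell^*,J(S)]\leq[\ell,J(S)]$. Irreducibility gives $\ell\leq\ell^*$, and comparing points gives $\ell=\ell^*$.
\end{proof}

\begin{lemma}\label{Baumann}
Assume $\F$ has no pearl pair, and let $\ell$ be a $J$-line of a parabolic.
\begin{itemize}
\item[(a)] $\ell$ commutes with every $N(B(S))$-conjugate of a $J$-line of a parabolic.
\item[(b)] $\ell$ is a $J$-line of a maximal parabolic containing $N(B(S))$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\ell$ be a $J$-line of $P$, and set $R=[\ell,J(S)]$. The normalizer $G$ of $C_S(\ell)$ in $J(P)C_S(R)$ induces $SL_2(q)$ on $\ell$, and $C_G(\ell)/O_p(G)$ is a $p'$-group. By Baumann's argument \cite[Lemma 6.6]{H1}, $B(G)$ induces $SL_2(q)$ on $\ell$ and has Sylow $p$-subgroup $B(S)$. Choose $K$ minimal with $B(S)\leq K\leq B(G)$ such that $K$ induces $SL_2(q)$ on $\ell$. Then $K$ has characteristic $p$, and the Frattini quotient of $K/O_p(K)$ is $L_2(q)$. As $K$ normalizes $C_S(\ell)$, it induces $p$-groups on the other $J$-lines of $P$. So $[Z,O^p(K)]=\ell$.

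Suppose $\ell^*$ violates (a). Then $\ell^*\unlhd B(S)$ and $[O_p(K),\ell^*]\leq C_{\ell^*}(\ell)=R$. So $O^p(K)$ centralizes $O_p(K)/\ell$, and $K$ is the direct product of the block $O^p(K)$ and a $p$-group. The same holds for the group $K^*$ belonging to $\ell^*$. By Lemma~\ref{Split}, $R=B(S)'\unlhd S$, so $\ell\unlhd S$. Now Lemma~\ref{Split}(i) gives $B(S)=\ell\ell^*$. Thus $Z_J=R$ and $C_S(\ell)\leq B(S)$. So $\ell$ is a pearl. The same argument applies to the $J$-line of which $\ell^*$ is a conjugate. Hence $\ell,\ell^*$ is a pearl pair, a contradiction.

For (b), suppose first that no non-trivial subgroup of $B(S)$ is normal in both $K$ and $N(B(S))$. Then the Baumann--Niles Theorem \cite[Theorem 6.2]{H1} gives $[O_p(K),O^p(K)]=\ell$. By (a), $\<\ell^{N(B(S))}\>\leq O_p(K)$, so this subgroup is normal in $K$, a contradiction. Hence $K$ and $N(B(S))$ lie in a maximal parabolic $M$. Now $\ell=[Z,O^p(K)]\leq Z_M$, and Lemma~\ref{IsLine} applies.
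\end{proof}

\begin{definition}
A pair $(M,V)$ is \textbf{admissible} if $M$ is a maximal parabolic containing $N(B(S))$, $V$ is a minimal normal subgroup of $M$, and one of the following holds.
\begin{itemize}
\item[(I)] $V$ is a product of $J$-lines of $M$.
\item[(II)] No parabolic has a $J$-line, and $N(Z_J)\leq M$.
\end{itemize}
We call $V$ \textbf{asymmetric} if any two $\F$-conjugates of $V$ which normalize each other commute.
\end{definition}

For the rest of this section let $(M,V)$ be admissible. Note that $M=N(V)$, and that $V\leq Z_J$ in case (II).

\begin{lemma}\label{Core}
Let $G$ be a parabolic such that $G\cap M$ acts irreducibly on $V$ and induces all automorphisms of $V$ induced by $J(M)$. Then $G\leq M$.
\end{lemma}

\begin{proof}
We have $V\leq Z_G$. In case (I), the lines of $V$ are $J$-lines of $G$ by Lemma~\ref{IsLine}, so $G=B(G)N_G(B(S))\leq M$. In case (II), $J(G)$ centralizes $V$, so $G=J(G)N_G(J(S))\leq M$.
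\end{proof}

\begin{lemma}\label{Transfer}
Let $G$ be a subgroup of $\Lo$ of characteristic $p$ containing $B(S)$. Let $X\cong SL_2(q)$ be a component of $Aut_{G\cap M}(V)$ whose $p$-elements are quadratic on $V$. Then $W:=[V\cap Z_G,X]\neq1$. In case (II), $J(G)$ centralizes $W$.
\end{lemma}

\begin{proof}
A Sylow $p$-subgroup $S_1$ of $G$ containing $B(S)$ lies in $M$. The product of the $S_1$-conjugates of $X$ has no fixed points on $\<[V,X]^{S_1}\>$. So $X$ does not centralize $V\cap Z(S_1)$, and $W\neq1$.

Assume (II), and suppose $W$ projects non-trivially to a $J$-line $\ell$ of $G$. As $V\leq Z_J$, the projection lies in the point $R=[\ell,J(S)]$. The torus belonging to $\ell$ is induced by $N_G(J(S))\leq M$, so $R\leq V$. The group $X$ is also induced by $N_G(J(S))$. So it permutes the independent points in the orbit of $R$. It acts non-trivially on their product, because $W=[W,X]$ projects non-trivially to it. The stabilizer of $R$ induces a solvable group on $R$. Hence some element of order $p$ in $X$ permutes $p$ of these points cyclically, and is not quadratic. This is a contradiction.
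\end{proof}

Let $H\not\leq M$ be a parabolic and set $M_1=N_M(C_S(V))$. We consider the action of $M_1*_SH$ on its tree. Edge stabilizers are conjugates of $S$, and conjugation maps between subgroups of $S$ lie in $\F$ \cite[Theorem 7.2]{H1}. By Lemma~\ref{Core}, no non-trivial subgroup of $S$ is normal in $M_1*_SH$.

\begin{lemma}\label{Critical}
Suppose $V$ is asymmetric, $V\leq Q\unlhd H$ for a $p$-subgroup $Q$, and $U=\<V^H\>$ is abelian. Then there is $g\in M_1*_SH$ with $U^g\leq H$, $U\leq H^g$ and $U\not\leq Q^g$. Moreover, $U^g$ centralizes an $H$-conjugate of $V$, and $U$ centralizes an $H^g$-conjugate of $V^g$.
\end{lemma}

\begin{proof}
To a vertex $\alpha$ of type $M_1$ attach the conjugates $V_\alpha$ and $Q_\alpha$ of $V$ and $C_S(V)$. To a vertex $\beta$ of type $H$ attach the conjugates $U_\beta$ and $Q_\beta$ of $U$ and $Q$. Choose a path $\alpha,\alpha+1,\dots,\alpha'$ of minimal length $b$ with $V_\alpha\not\leq Q_{\alpha'}$. By assumption $b\geq3$. If $b$ is even, then $V_\alpha$ and $V_{\alpha'}$ normalize each other and do not commute. So $b$ is odd. By minimality, $U_{\alpha+1}\leq Q_{\alpha'-1}$ and $U_{\alpha'}\leq Q_{\alpha+2}$. Take $U=U_{\alpha+1}$ and $U^g=U_{\alpha'}$.
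\end{proof}

\section{Natural modules}\label{Nat}

Throughout this section assume the following hypothesis.

\begin{hyp}
The pair $(M,V)$ is admissible, and $X\cong SL_2(q)$ is an $S$-invariant quadratic component of $Aut_M(V)$ with $V=[V,X]$ and $m:=m(X)\leq2$. Let $R$ be the centralizer in $V$ of the root subgroup of $X$.
\end{hyp}

\begin{theorem}\label{Main}
If $N(R)\not\leq M$, then $(*)$ holds.
\end{theorem}

\begin{proof}
Assume $C:=N(R)\not\leq M$ and that $(*)$ fails. Set $S_0=C_S(R)$ and $Q=O_p(C(R))$. Let $\HH$ be the set of parabolics contained in $C$ but not in $M$. For $H\in\HH$ set
$$H_0=C_H(R),\quad U_H=\<V^H\>,\quad D_H=C_{H_0}(U_H/R),\quad \ov H=H/D_H,$$
and write $U=U_C$. Note that $D_H\leq M$.

The centralizer of $X$ in $GL(V)$ is $GL_m(q)$. It follows that $M\cap C$ normalizes $X$, that $C_M(R)$ acts $GF(q)$-linearly on $V$ and by scalars on $V/R$, and that $S_0$ induces the root subgroup of $X$. As $B(S)\leq S_0$, a Frattini Argument gives $H=H_0(H\cap M)$. Since $[Q,V]\leq R$ and $C(R)$ has characteristic $p$, we have $V\leq Q$. So $U\leq Q$ and $[U,Q]\leq R$. As $S_0$ centralizes $V/R$, we have $O_p(\ov{H_0})=1$.

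Suppose two conjugates of $V$ normalize each other and do not commute. Then $m=1$ by Remark~\ref{Count}. Their commutator is a point of both, and conjugating it to $R$ carries both into $U$. So if $U$ is abelian, then $V$ is asymmetric. If $U$ is non-abelian, then $m=1$.

\claim{1}{Suppose $U$ is abelian and $H\in\HH$. Then $\ov{H_0}$ has subgroups $A_1\neq1$ and $A_2$ which are quadratic on $U_H/R$, with $|[U_H/R,a]|\leq|A_2||R|$ for $a\in A_1$. It has a quadratic component $K$ whose torus normalizes $V$ and acts on $V/R$ by non-trivial scalars. In particular, $V/R\leq[U_H/R,K]$.}

Replacing $H$ by $N_H(S\cap D_H)$, we may assume that $D_H$ is $p$-closed. Apply Lemma~\ref{Critical} to $O_p(D_H)$. Let $A_1$ and $A_2$ be the images of $U_H^{g^{-1}}$ and $U_H^g$ in $\ov{H_0}$. The inequality holds because $[U_H^g\cap D_H,U_H]\leq R$.

By Theorem~\ref{Quad}, no member of $\HH$ has $\ov{H_0}$ $p$-solvable. Hence the Borel subgroups of the quadratic components normalize $V$. Choose a quadratic component $K$ such that $V/R$ projects non-trivially to $[U_H/R,K]$. The projection is centralized by $\ov S\cap K$, so the torus has no fixed points on it. This proves (1).

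\claim{2}{No parabolic $G$ with $X\leq Aut_{G\cap M}(V)$ contains a member of $\HH$.}

For $m=1$ this is Lemma~\ref{Core}. Let $m=2$, so that (II) holds and $U$ is abelian. If $H\in\HH$ lies in $G$, then $J(H)S\in\HH$. By (1), some element of $J(H)$ acts on $V/R$ as a non-trivial scalar. By Lemma~\ref{Transfer} it centralizes a non-trivial $X$-submodule of $V$, a contradiction.

\claim{3}{$[V,Q]\neq1$.}

Assume $[V,Q]=1$. Then $U$ is abelian. We use a Thompson--Wielandt argument. Since $C(V)\leq C$, we have $Q\leq O_p(M)$, and $Q\neq O_p(M)$ as $C\not\leq M$. Moreover, $[O_p(M),D_C]\leq O_p(M)\cap D_C\leq O_p(D_C)=Q$. So $Y:=\<O_p(M)^C\>$ centralizes $D_C/Q$, and $O_p(M)\not\leq D_C$. If $Y\leq M$, then $Y$ normalizes every $C$-conjugate of $V$, which gives $O_p(M)\leq D_C$. Thus $YS\in\HH$, and (1) yields $V\leq[U,Y]R$. By the Three-Subgroups Lemma, $D_C$ centralizes $V$ and hence $U$.

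Now apply (1) to $C$ and set $E=\<K^S\>$. Then $E$ acts on $U$, $U=C_U(E)\times[U,E]$, and $V=R\times(V\cap[U,E])$. This forces $[V,S_0]=1$, a contradiction. So (3) holds.

\medskip
By (3), $Q$ induces the root subgroup of $X$. Set $P=\<Q^{N_M(X)}\>$. Since $[C(V),Q]\leq O_p(M)$, the group $P/O_p(P)$ is a perfect central extension of $X$, so it is $SL_2(q)$. Set $T=S\cap P$ and $B_1=N_P(R)$. Then $T$ and $B_1$ are normal in $M\cap C$, and $[B_1,C_M(R)]\leq C_P(R)=T$.

\claim{4}{$T\not\leq D_H$ for all $H\in\HH$.}

Otherwise $T_1=O_p(D_H)$ is a Sylow $p$-subgroup of $PT_1$. By (2), no non-trivial characteristic subgroup of $T_1$ is normal in $PT_1$. By \cite[Theorem 6.2]{H1}, $m=1$ and $K=O^p(P)$ is a block, which is normal in $M$. If $U$ is abelian, then $[U,K]\leq K\cap C(V)=V$, so $U$ is normalized by $K$ and $C$. This contradicts (2).

So $[V,V^c]\neq1$ for some $c\in C(R)$. We have $S_0=(S\cap K)\times C_S(K)$ and $S\cap K\leq Q$. By Lemma~\ref{Split}(i), applied to $K$, $K^c$ and $Q$, we get $Q=S\cap K$. As $C_S(Q)\leq Q$, it follows that $C_S(K)=1$. Then $V,V^c$ is a pearl pair, a contradiction.

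\medskip
We next fix notation for the case that $U$ is non-abelian. Set $U_0=C_U(V)$ and $P_1=\<U^M\>$, and choose $g\in P_1\setminus C$. Set
$$A=U_0^g,\qquad N=U_0A,\qquad W=U\cap U^g=U_0\cap A.$$
Since $C(V)$ normalizes $U$, we have $[C(V),U]\leq U_0$. It follows that $P_1=\<U,U^g\>$, $N\unlhd P_1$, and $P_1/N$ is a perfect central extension of $X$. So $P_1/N\cong SL_2(q)$, $P=P_1Q$ and $T=QA$.

Choose $h\in P_1$ of order $q-1$ normalizing $R$ and $R^g$, and let $t$ be the involution in $\<h\>$. We may take $g\in C_{P_1}(t)$. We have $B_1=T\<h\>$ and $[S,t]\leq N$. The group $W$ is elementary abelian and $[W,P_1]\leq V$. So $W=V\times W_0$, where $W_0=C_W(t)$ is centralized by $C_{P_1}(t)$. Lemma~\ref{Opp}, applied to $N/W$, now gives the following.

\claim{5}{If $U$ is non-abelian, then $A$ centralizes the factors of $U>U_0\geq W\geq V>R$, and these have types $2,1,0,-1$. The module $A/W$ has type $-1$, and $[a,u]\notin W$ for all $a\in A\setminus W$ and $u\in U\setminus U_0$.}

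From now on let $H$ be minimal among the members of $\HH$ containing $B_1$. Every proper subgroup of $\ov H$ containing $\ov{SB_1}$ lies in $H_1:=\ov{H\cap M}$. By a Frattini Argument, $D_H$ is $p$-closed. By (4), $1\neq\ov T\unlhd H_1$, so $F^*(\ov{H_0})\not\leq H_1$. Hence one of the following holds.
\begin{itemize}
\item[($\alpha$)] $\ov{H_0}=Y\ov{S_0}$ for $Y=O_{p'}(\ov{H_0})$.
\item[($\beta$)] $\ov{H_0}=E\ov{S_0}$, where $E$ is the product of the $\ov{SB_1}$-conjugates of a component $K\not\leq H_1$ of order divisible by $p$.
\end{itemize}
As $O_p(\ov{H_0})=1$, the group $\ov{S_0}$ acts faithfully on $Y$ or on $E$, respectively.

\claim{6}{In case ($\beta$), $E=K$.}

By Theorem~\ref{Simple}(a), $N_K(\ov S\cap K)$ contains a $p'$-element $y\notin Z(K)$. By minimality $y\in H_1$, so $[y,\ov{B_1}]\leq\ov T$ is a $p$-group. Hence $B_1$ normalizes $K$, and $S$ permutes the components of $E$ transitively. Let $s$ be their number, and assume $s\geq p$.

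Suppose $U$ is abelian. By (1), all components of $E$ are quadratic, have $q_K\leq q$, and act non-trivially on every $E$-composition factor of $U_H/R$. These factors are therefore tensor products of $s$ natural modules. By Remark~\ref{Count}, $|A_2|\leq q$. For $a\in A_1^\#$ we get
$$q^{m2^{s-1}}\leq|C_{U_H/R}(\ov S\cap E)|^{2^{s-1}}\leq|[U_H/R,a]|\leq q^{m+1},$$
which is absurd.

Suppose $U$ is non-abelian. By Gasch\"utz' Theorem, $V/R\leq C_{U_H/R}(K)[U_H/R,K]$. By (5), $V/R$ is the only composition factor of type $-1$, so it lies in one of these two $h$-invariant subgroups. As $K\not\leq H_1$, we get $U_H/R=[U_H/R,K]$. So every component of $E$ acts non-trivially on an irreducible $E$-quotient of $U_H/R$. Let $1\neq a\in\ov A\cap Z(\ov S)$. By Theorem~\ref{Simple}(b), $a\in E$, and $a$ projects non-trivially to every component. On a tensor product of at least $p$ factors, its minimal polynomial then has degree $p$. By (5) the degree is at most $4$. This proves (6).

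\claim{7}{No component of $\ov{H_0}$ is of Lie type.}

Otherwise ($\beta$) holds with $K$ of Lie type. Since $[T,D_H]\leq O_p(D_H)$, the last term $K_2$ of the derived series of $\<T^H\>$ covers $K$, and $K_2/O_p(K_2)$ is quasisimple. By minimality, its Borel subgroup lies in $M$. By (2), $P(H\cap M)$ and $H$ form a weak BN-pair. So $(*)$ holds by the remark after Theorem~\ref{DS}, a contradiction.

\medskip
By (1) and (7), $U$ is non-abelian. By (7), $H$ has no $J$-lines, so $B(H)$ centralizes $Z$. If $C_S(P_1)\neq1$, choose $1\neq z\in C_Z(P_1)$. Then $C(z)$ contains $P_1$ and $B(H)S\in\HH$, contrary to (2). Thus $C_S(P_1)=1$. As $P_1=\<U,C_{P_1}(t)\>$ and $U=U_0C_U(t)$, this gives

\claim{8}{$C_{W_0}(U_0)=C_{W_0}(A)=1$ and $Z(U)\cap W=R$.}

Each $C(R)$-conjugate of $V$ is a $GF(q)$-space on which $U$ acts linearly. So the commutator map between any two of them is $GF(q)$-bilinear. This makes $U/Z(U)$ a non-degenerate symplectic space over $GF(q)$, on which $C(R)\<h\>$ acts linearly. By (5) and duality, the eigenvalues of $h$ are among $\lambda^2,\lambda,1,\lambda^{-1}$.

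For $a\in A$, the logarithm $e_a$ of $a$ on this space is defined, since $(a-1)^4=0$. The map $a\mapsto e_a$ is additive and commutes with $h$. As type $-1$ differs from types $-2$ and $-3$, $e_a$ maps the $\lambda^k$-eigenspace into the $\lambda^{k-1}$-eigenspace. In particular, $e_{a^h}=\lambda^{-1}e_a$.

\claim{9}{$Z(U)=R$, $U=U_HU_0$, and $\ov A\cong A/W$.}

Let $a\in Z(U)^g$. Then $[a,W]=1$, and $[a,U_0]\leq R^g$ by (8). So $e_a$ vanishes on the eigenspaces for $1$ and $\lambda$. As $e_a$ is skew-adjoint, $e_a=0$. Also $[Z(U),a]\leq Z(U)\cap W=R$. Since $O_p(C(R)/D_C)=1$, we get $[U,a]\leq R$, and so $a\in W$ by (5). Hence $Z(U)=R$.

Suppose $U_H\leq U_0$. Then $\ov A$ is cubic on $U_H/R$ and $|[U_H/R,A]|\leq q|U_H\cap W_0|$. We have $q\leq|\ov A|$. By (8), applied to the bilinear commutator map $A\times W_0\to R^g$, we also have $|U_H\cap W_0|\leq|\ov A|$. So Lemma~\ref{2F} applies to the dual of $U_H/R$ and contradicts (7). Thus $U=U_HU_0$, and (5) gives $\ov A\cong A/W$.

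\claim{10}{$|A/W|=p=q$.}

In case ($\alpha$), the Hall--Higman Theorem shows that $(a-1)^3\neq0$ on $U_H/R$ for every $a\in\ov A^\#$. The image of $(a-1)^3$ is then $V/R$, so $C_Y(a)\leq H_1$. As $Y\not\leq H_1$, coprime action shows that $\ov A$ is cyclic.

Assume ($\beta$) and set $T_K=\ov S\cap K$. The fusion system of $K$ is solvable. The normalizer of its largest normal $p$-subgroup controls fusion in $K$, and lies in $H_1$ by minimality. So $\ov A\cap K$ is strongly closed in $T_K$. It is non-trivial by Theorem~\ref{Simple}(b). The involution $t$ inverts it and centralizes $T_K/(\ov A\cap K)$, so it does not lie in $\Phi(T_K)$. By Theorem~\ref{Simple}(c),(d) and (7), $T_K=\ov A$ and $\ov S$ centralizes $\ov A$.

Let $a\in\ov A^\#$. Since $e_{a^h}=\lambda^{-1}e_a$, the group $C_K(a)$ centralizes $\<a^{\<h\>}\>$. The normalizer of this subgroup is proper and contains $\ov{SB_1}$, so $C_K(a)\leq H_1$. Thus $K\cap H_1$ is strongly $p$-embedded in $K$. If $|\ov A|=p^2$, then $U/R$ has order $q^2p^4$, and hence dimension at most $6$. So Theorem~\ref{Simple}(d) gives $|\ov A|=p$. As $A/W$ has type $-1$, (10) follows in both cases.

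\medskip
Now $U$ is extraspecial of order $p^5$ and exponent $p$. Choose an $h$-invariant subgroup $\<a\>$ of order $p$ in $A$, not contained in $W$. By (7), $a$ is not quadratic on $U/R$. By (5) and (8), it therefore acts with a single Jordan block. In particular, $W=\Phi(N)$.

Write $C_{P_1}(t)=W_0\times L$ with $L\cong SL_2(p)$, and let $S_1$ be the centralizer of $t$ in $C_S(V)$. Then $S=UNS_1$ and $[S_1,L]=1$. As $C_S(P_1)=1$, the group $S_1$ acts faithfully on $N$. It centralizes $N/W$ and commutes with $t$, so it embeds in $Hom_L(N/W,V)$. This group has order $p$. Hence $S_1=W_0$ and $S=U\rtimes\<a\>$.

Finally, $H^1(\<a\>,U/R)\cong Hom(\<a\>,U/U_0)$ has type $3$, so $h$ has no fixed points on it. Thus $\<a\>$ acts on $U$ as a regular unipotent subgroup of a standard complement $GSp_4(p)$ in $Aut(U)$. This describes a Sylow $p$-subgroup of $G_2(p)$ \cite[Section 3]{PS}. So $(*)$ holds, the final contradiction.
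\end{proof}

\section{Classification for $p\geq5$}\label{Class}

Until the proof of Theorem~\ref{A} we assume the following.

\begin{hyp}\label{No}
Property $(*)$ does not hold.
\end{hyp}

\begin{lemma}\label{Isolated}
Let $(M,V)$ be admissible. If $\ell$ is a line of $V$ and $R$ is the point centralized by its root subgroup, then $N(R)\leq N_M(\ell)$. Moreover, $V$ is asymmetric.
\end{lemma}

\begin{proof}
Let $\ell=\ell_1,\dots,\ell_r$ be the lines of $V$, with corresponding points $R_i\leq Z_J$. For $r=1$ apply Theorem~\ref{Main}. Let $r>1$ and $G_i=C(R_i)$. By a Frattini Argument it suffices to show $G_1\leq M$. By Lemma~\ref{Transfer}, $\ell_j\leq Z_{G_i}$ for $j\neq i$.

In case (II), $J(G_i)$ centralizes $\ell_j$ for $j\neq i$. So $J(G_1)\leq J(G_2)$, and $J(G_1)$ centralizes $V$. Hence $G_1\leq M$.

In case (I), $\ell_j$ is a $J$-line of $G_i$ for $j\neq i$. So $B(G_1)$ normalizes $\ell_2,\dots,\ell_r$ and is the product of $B(G_1)\cap M$ and $C_{B(G_1)}(\ell_2)$. The second factor lies in $G_2$ and centralizes $R_1$, so it normalizes $\ell_1$. Again $G_1\leq M$.

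Consequently, if $R^*$ is a point of an $\F$-conjugate $\ell^*$ of $\ell$, then every element of $\Lo$ conjugating $R^*$ to $R$ conjugates $\ell^*$ to $\ell$. So distinct conjugates of $\ell$ have no common point. Suppose two conjugates of $V$ normalize each other and do not commute. By Remark~\ref{Count} they are products of lines, and two non-commuting lines share a point. This is impossible.
\end{proof}

We now fix an admissible pair $(M,V)$. If some parabolic has a $J$-line, we choose a pair of kind (I), using Lemma~\ref{Baumann}(b). Then $N(Z_J)=C(Z_J)N(B(S))\leq M$ by Lemma~\ref{Isolated}. Otherwise we choose a pair of kind (II). In both cases $M$ contains $N(Z_J)$, and hence every $p$-solvable parabolic.

By Lemma~\ref{Unique} there is a minimal parabolic $H\not\leq M$. In what follows, $H$ is any such subgroup. As $J(S)$ is not normal in $H$, we have $O^p(H)=[O^p(H),J(S)]$.

\begin{lemma}\label{Central}
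$O^p(H)$ centralizes $Z$.
\end{lemma}

\begin{proof}
Otherwise the product $V_H$ of the $J$-lines of $H$ is non-trivial, $C_S(V_H)=O_p(H)$, and (I) holds. To each vertex $\delta$ of the tree of $M_1*_SH$ attach the conjugate $V_\delta$ of $V$ or $V_H$, and the conjugate $Q_\delta$ of $C_S(V)$ or $C_S(V_H)$. Choose $\alpha,\alpha'$ at minimal distance with $V_\alpha\not\leq Q_{\alpha'}$. Then $V_\alpha$ and $V_{\alpha'}$ normalize each other and do not commute.

So there are $J$-lines $\ell,\ell^*$ of parabolics which have non-commuting conjugates with a common point. The points $[\ell^*,J(S)]$ and $[\ell,J(S)]$ lie in $Z_J$, so the first is conjugate to the second under some $x\in N(B(S))$. By Lemma~\ref{Baumann}(b), the last paragraph of the preceding proof applies to $\ell$. It gives $[\ell,(\ell^*)^x]\neq1$, contrary to Lemma~\ref{Baumann}(a).
\end{proof}

\begin{lemma}\label{b>1}
$V\not\leq O_p(H)$.
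\end{lemma}

\begin{proof}
Assume $V\leq O_p(H)$. By asymmetry, $U=\<V^H\>$ is abelian. Set $\kappa=1$ if $V$ has a line, and $\kappa=2$ otherwise.

\claim{1}{If $B\leq O_p(H)$ is quadratic on $U$, then $|U/C_U(B)|\geq|B/C_B(U)|^\kappa$.}

Let $V_1,\dots,V_n$ be the $H$-conjugates of $V$, in any order, and set $B_i=C_B(V_1\cdots V_i)$. Then $|U/C_U(B)|\geq\prod|V_i/C_{V_i}(B_{i-1})|$. Now apply Remark~\ref{Count} to each $V_i$.

\medskip
Apply Lemma~\ref{Critical} to $O_p(H)$. Since $C_S(U)\leq O_p(H)$, the groups $U$ and $U^g$ do not commute. So one is an offender on the other. If this offender lies in the corresponding conjugate of $O_p(H)$, then by (1) each is an offender on the other. We thus obtain a quadratic offender $A\leq H$ on $U$ which centralizes a conjugate of $V$ and does not lie in $O_p(H)$. Set
$$A_0=A\cap O_p(H),\qquad a=|A/A_0|,\qquad a_0=|A_0/C_A(U)|.$$
Then $|U/C_U(A)|\leq aa_0$. By Remark~\ref{Count}, $|N/C_N(A)|\geq a$ for every non-central chief factor $N$ of $H$ in $U$. Set $Q=O_p(O^p(H))$.

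\claim{2}{Let $W\leq V$ be $S$-invariant, and suppose $U_W=\<W^H\>$ has exactly one non-central chief factor. Then $Q$ is a quadratic offender on $W$.}

Set $U_0=C_{U_W}(O^p(H))$ and $\widetilde U=U_W/U_0$. The socle $N$ of $\widetilde U$ is the non-central factor, and $\widetilde U=\widetilde WN$. So $[\widetilde U,Q]=[\widetilde W,Q]$ is an $H$-submodule of $\widetilde W\cap N$. It is centralized by $A$, and hence trivial. Thus $Q$ is quadratic on $U_W$.

The splitting in Theorem~\ref{Quad} now gives $\widetilde U=N$. If $[U_W,Q]=1$, it also gives $U_W=U_0\times[U_W,O^p(H)]$, contrary to Lemma~\ref{Central}. So there is a non-zero $S$-invariant linear form on $[U_W,Q]$. With the commutator map it defines a non-zero $H$-homomorphism from $Q$ to the dual of $N$, which must be onto. Hence $|Q/C_Q(W)|\geq|\widetilde W|\geq|W/C_W(Q)|$. This proves (2).

\claim{3}{$\kappa=2$.}

Otherwise let $W$ be the product of the points $R_i$ from the proof of Lemma~\ref{Isolated}. By that lemma, $O^p(H)$ does not centralize $W$. The quadratic group $A_0$ centralizes $U_W$, so (1) gives $|U_W/C_{U_W}(A)|\leq|C_U(A_0)/C_U(A)|\leq a$. By (2), $Q$ acts non-trivially and quadratically on $W$. But $S$ acts on $W$ by permuting the $R_i$ and by field automorphisms, and no such action is quadratic. So (3) holds.

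\medskip
In particular, (II) holds. By (2), $U$ has $c\geq2$ non-central chief factors. Now $a^c\leq aa_0$ and $a_0^2\leq|U/C_U(A_0)|\leq aa_0$. So equality holds throughout: $c=2$, $a=a_0$ and $C_U(A)=C_U(A_0)$. Moreover, $A$ is an offender on both non-central factors.

By the proof of (1), $Y:=\<A_0^H\>$ induces on $V$ a non-trivial product of root subgroups of quadratic components $X$ with $m(X)=2$. Call these components \textit{involved}. Set $V_1=C_V(Y)$. Then $A$ centralizes $\<V_1^H\>$, so $O^p(H)$ centralizes $V_1$. Conversely, $C_V(O^p(H))$ lies in every $H$-conjugate of $V$ and is centralized by $A$. So $V_1=C_V(O^p(H))$.

\claim{4}{If $X$ is involved, then $X\cong SL_2(q)$ and $V=[V,X]$.}

Otherwise there is $1\neq w\in V_1$ such that $X_0=C_X(w)\cong SL_2(q)$ contains the root subgroup of $X$. Indeed, take a non-singular vector in $[V,X]$ if $X\cong SU_3(q)$, and a vector in $C_V(X)$ if not. We have $O^p(H)\leq J(C(w))$. By Lemma~\ref{Transfer}, $V_1$ contains the subgroup $[V\cap Z_{C(w)},X_0]\neq1$. This is not centralized by the root subgroup, a contradiction.

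\medskip
By (4) there are at most two quadratic components, and $S$ normalizes them. By Theorem~\ref{Main}, the centralizer in $V$ of the root subgroup of an involved component is not contained in $V_1$. So two components are involved, and $V$ is a natural $\Omega_4^+(q)$-module. Let $R$ and $R^*$ be the centralizers of the two root subgroups. Then $V_1=R\cap R^*$ and $V_0:=[V,Y]=RR^*$.

The group $O^p(H)$ does not centralize $U/[U,Y]$. For otherwise $U=V[U,Y]$ and $[U,Y]=V_0[U,Y,Y]=V_0$. Then $V_0\unlhd H$, so $V_0$ would be centralized by $A$ and by $O^p(H)$.

By Theorem~\ref{Quad}, there is a $2$-element $\tau\in O^p(H)$ inverting both non-central chief factors. It lies in a $p$-solvable parabolic, so $\tau\in M$. It acts on $U$ as an involution, and the group induced by $\<\tau^{O_p(H)}\>$ is normalized by $H$. So in $U$ and in $U/[U,Y]$, every $O_p(H)$-invariant subgroup centralized by $\tau$ is centralized by $O^p(H)$.

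Hence $\tau$ centralizes $V_1$ and inverts $V/V_0$. It is therefore a similitude of $V$ with multiplier $-1$. On the hyperbolic plane $V_0/V_1$ it either inverts both $R/V_1$ and $R^*/V_1$, or interchanges them. In both cases its multiplier is $1$, a contradiction.
\end{proof}

\begin{lemma}\label{b=1}
The module $V$ is an orthogonal space of dimension $3$ or $4$ over some $GF(q)$, and $\Omega(V)\unlhd Aut_M(V)$. Let $R$ be the singular point fixed by $S$. There is a subgroup $L=\<V,V^g\>$ with $g\in L$ and $H=\<L,S\>$ such that:
\begin{itemize}
\item[(a)] $L$ centralizes $R$, and $L/O_p(L)\cong SL_2(q)$.
\item[(b)] $A=(R^\perp)^g\leq S$ induces a Sylow $p$-subgroup of $\Omega(V)$.
\item[(c)] An involution $t\in L\cap M$ inverts $R^\perp/R$.
\end{itemize}
\end{lemma}

\begin{proof}
The group $V$ is quadratic on $O_p(H)/\Phi(O_p(H))$. The Borel subgroups of the quadratic components of $H/O_p(H)$ lie in $M$. So by Lemma~\ref{b>1}, the image of $V$ is the product of their root subgroups. Let $g\in H$ map to an element of one such component outside its Borel subgroup. Set $L=\<V,V^g\>$. Then $L/O_p(L)\cong SL_2(q)$ and $H=\<L,S\>$. As the Borel subgroups lie in $M$, we may take $g\in L$. Set
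$$V_0=V\cap O_p(L),\qquad A=V_0^g,\qquad R=V\cap V^g.$$
We have $O_p(L)\leq S$ and $|V/V_0|=q$. The group $L/V_0A$ is a perfect central extension of $SL_2(q)$, so $O_p(L)=V_0A$. As $[O_p(H),L]\leq O_p(L)$ and $R\leq Z(L)$, we have $A\neq R$. Lemma~\ref{Opp} gives an involution $t\in L\cap M$ inverting $V_0/R$, and also the following.

\claim{1}{For each $v\in V\setminus V_0$, the map $a\mapsto[v,a]$ induces a bijection $A/R\to V_0/R$.}

So $A$ is cubic on $V$, $C_A(V)=R$, and $|V/R|=q|A/R|\leq|A/R|^2$.

\claim{2}{$V$ has no lines, and $C_V(A)=R$.}

Suppose $V$ is a product of lines. Then $A$ acts on them by root elements. Choose a line $\ell\not\leq V_0$. By (1), $V_0=[\ell,A]R$ and $\ell\cap V_0=[\ell,A]$. Comparing orders gives $[\ell,A]\cap R=1$ and $V=\ell R$. So $t$ inverts $[V,A]=[\ell,A]$. But $Z\cap V$ projects non-trivially to this point, contrary to Lemma~\ref{Central}.

If $C_V(A)\neq R$, then $Z(O_p(L))/R$ has a natural composition factor. Then $A\cap Z(O_p(L))$ centralizes $V_0$ and is an offender on $V$. This is impossible, so (2) holds.

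\claim{3}{If $V=V'\times V''$ with $A$-invariant factors, then $A$ centralizes one of them.}

We may assume $V'\not\leq V_0$. By (1) and (2), $V''\cap V_0\leq R$. So $[V'',A]\leq R$, and (1) gives $V''\leq R$.

\medskip
By Lemma~\ref{2F}, $Aut_M(V)$ has a component $X$ of Lie type with $[X,A]\neq1$, and $A$ induces inner automorphisms on $X$. By (3), $C_V(X)\leq R$ and $V'=[V,X]$ is homogeneous. Write $V'$ as the tensor product of an irreducible $X$-module and a multiplicity space.

Suppose $A$ acts trivially on the multiplicity space. By (3), $V'$ is irreducible, so it is one of the modules in Lemma~\ref{2F}. By (2) it is not a natural $SL_2$-module. If it is a natural $SU_3(r)$-module, then (1) and (2) force $|A/R|=r^2$. Then $A$ induces a root element, which violates (1). So $V'$ is a natural module for $\Omega_3$ or $\Omega_4^-$.

Suppose $A$ acts non-trivially on the multiplicity space. As $A$ is cubic, it is quadratic on both tensor factors. By Remark~\ref{Count} and (3), $V'$ is the tensor product, over some field $k$, of natural modules for $X$ and a second quadratic component. By (1) and (2), $V_0=[V,A]C_V(A)$ is the set of all $v$ with $[v,A,A]=1$. This forces both tensor factors to have dimension $2$. If $V_0/R$ has dimension $2$ over $k$, then $|A/R|=|k|^2$. Otherwise $|A/R|=|k|$ and $A/R$ embeds in both root subgroups. In either case both components are $SL_2(k)$, and $V'$ is a natural $\Omega_4^+(k)$-module.

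In all cases $V'$ is an orthogonal space. Suppose $R$ is not just a singular point of $V'$. Then it contains a non-trivial vector $w\in C_V(X)$ or a non-singular vector $w\in V'$. Set $V''=V'$ or $V''=w^\perp\cap V'$, respectively. The centralizer of $w$ in $\Omega(V')$ acts irreducibly on $V''$. By (1), the subgroup $(V''\cap V_0)^g$ of $A$ acts non-trivially on $V''$. As $g$ centralizes $w$, this contradicts Lemma~\ref{Layer}. So $V=V'$, $R$ is a singular point and $V_0=R^\perp$. Now (1) gives (b).
\end{proof}

\begin{theorem}\label{Classical}
$\F=\F_S(G)$, where $F^*(G)$ is $PSp_4(q)$, $U_4(q)$ or $U_5(q)$, and $S\leq F^*(G)$.
\end{theorem}

\begin{proof}
Use the notation of Lemma~\ref{b=1}, and set $C=N(R)$ and $Q=O_p(C)$. Since $L\leq C$, we have $V\not\leq Q$. As before, $VQ/Q$ is a product of root subgroups of quadratic components of $C/Q$, whose Borel subgroups lie in $M$. The image of $L$ lies in the product of these components. So $A$ centralizes $VQ/Q$, and $R^\perp=[V,A]\leq Q$. Thus $A\leq Q$ and $|VQ/Q|=q$. As $L$ projects non-trivially to each of these components, there is only one. Let $K_2$ be its preimage in $C$.

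Let $X$ be a component of $\Omega(V)$. Since $[C(V),Q]\leq O_p(M)$, the group $\<Q^M\>$ has a perfect normal subgroup $K_1$ inducing $X$, with $K_1/O_p(K_1)$ quasisimple. Set
$$B_0=N_{M\cap C}(X),\qquad G_1=K_1B_0=N_M(X),\qquad G_2=K_2B_0.$$
Note that $S\leq B_0$ and $H\leq G_2$.

We check that a generator $k$ of the torus of $K_2/Q$ normalizes $X$. Let $r=q$ if $K_2/Q\cong SL_2(q)$, and $r=q^2$ otherwise. The group $R^\perp/R$ is inverted by $t$ and centralized by $V$. So by Theorem~\ref{Quad}(a), the eigenvalues of $k$ on it are the Galois conjugates of a generator $\mu$ of $GF(r)^\times$. If $k$ interchanged the two components of $\Omega_4^+(q)$, then $-\mu$ would be an eigenvalue as well. Then $(r+1)/2$ would be a power of $p$, which is absurd.

Suppose $G_1$ and $G_2$ lie in a parabolic $G$. As (II) holds, $t\in O^p(H)\leq J(G)$ centralizes $Z_G$. But $Z_G$ contains $\<(Z\cap V)^X\>$, and hence a vector in $R^\perp\setminus R$. This contradicts Lemma~\ref{b=1}(c).

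So $G_1,G_2$ form a weak BN-pair. Let $G$ be the group given by Theorem~\ref{DS}. By Hypothesis~\ref{No}, $F^*(G)$ is as stated and $Z_{G_1}$ contains no natural $SL_2(q)$-module. So $X=\Omega(V)$, $G_1=M$ and $R=Z$.

Every minimal parabolic not contained in $M$ lies in $G_2$, so $C=G_2$. For any parabolic $P$ we have $P=J(P)N_P(J(S))$, with $J(P)\leq C(Z)\leq C$ and $N_P(J(S))\leq M$. Hence $\F_S(P)\leq\<\F_S(M),\F_S(C)\>=\F_S(G)$. By Lemma~\ref{Unique}, $\F=\F_S(G)$.
\end{proof}

\textit{The proof of Theorem~\ref{A}.} Assume $\F$ has no pearl pair. By Theorem~\ref{Classical} we may assume that $S$ is a Sylow $p$-subgroup of $G_2(q)$ or ${}^3D_4(q)$. The saturated fusion systems on these groups with trivial $O_p$ are determined in \cite{PS,vB1,vB2}. Apart from those in (b) and (c), they are the following.
\begin{itemize}
\item The $5$-fusion systems of $Ly$ and the Baby Monster. These are not minimal, since both groups contain $5^3.L_3(5)$.
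\item Systems on a Sylow $7$-subgroup of $G_2(7)$ with an essential subgroup $Q$ of order $7^2$. Here $Q$ and a conjugate under $N_S(N_S(Q))$ form a pearl pair.
\item The system obtained from the $7$-fusion system of the Monster by omitting the essential subgroups of order $7^2$. It retains all morphisms between subgroups of order at least $7^3$. So it contains the fusion system of the centralizer $7\times He$, and is not minimal.
\end{itemize}
Conversely, the systems in (b) are minimal by the Borel--Tits Theorem. By \cite{NW}, every $5$-local subgroup of $HN$ lies in a conjugate of one of
$$(D_{10}\times U_3(5)).2,\qquad 5^{1+4}{:}2^{1+4}.5.4,\qquad 5^{2+1+2}.4.A_5.$$
These groups have solvable $5$-fusion systems. So the systems in (c) are minimal. \hfill$\Box$

\section{Minimal non-solvable fusion systems}\label{MinNon}

\subsection{The exotic examples}

Let $p$ be odd and let $\lambda$ generate $GF(q)^\times$. We start with an abelian group $W$, a homomorphism $\mu$ from $W$ onto $GF(q)$, an isomorphism $z$ from $GF(q)$ onto $\ker\mu$, and an automorphism $h$ of order $q-1$ such that $\mu(w^h)=\lambda^3\mu(w)$ and $z(\zeta)^h=z(\lambda\zeta)$. We use two choices.
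\begin{itemize}
\item[(i)] $q=p\geq5$ and $W$ is elementary abelian.
\item[(ii)] $p=3$ and $\kappa\in GF(q)^\times$. Here $W$ is the group of Witt vectors of length $2$ over $GF(q)$, $\mu$ is reduction modulo $3$, $h$ is multiplication by the Teichm\"uller lift of $\lambda^3$, and $z$ is defined by $3w=z(\kappa\mu(w)^{1/3})$.
\end{itemize}
Let $\{y(\nu)\}$ and $\{v(x)\}$ be two more copies of $GF(q)$. Let $v(x)$ act on $A=W\oplus\{y(\nu)\}$ by
$$w\mapsto w+y(x\mu(w))+z(x^2\mu(w)/2),\qquad y(\nu)\mapsto y(\nu)+z(x\nu).$$
The semidirect product $S$ has order $q^4$. We extend $h$ to $S$ by $y(\nu)^h=y(\lambda^2\nu)$ and $v(x)^h=v(\lambda^{-1}x)$.

Set $R=\{z(\zeta)\}$, $Q=R\{v(x)\}$ and $T=Q\{y(\nu)\}$. Then $C_S(Q)=Q$ and $N_S(Q)=T$, and $T\<h\>$ induces on $Q\cong GF(q)^2$ a Borel subgroup of $SL_2(q)$. As $Q$ is a minimal centric subgroup, \cite[Proposition 5.1]{BLO} shows that the system generated by $\F_S(S\<h\>)$ and $SL_2(q)\leq Aut(Q)$ is saturated. We call it $\PP(p)$ in case (i) and $\PP(q,\kappa)$ in case (ii). Versions with elementary abelian $A$ appear in \cite{CP,GPSB}, and the case $q=3$ belongs to \cite{DRV}.

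A normal subgroup of such a system is an $SL_2(q)$-submodule of $Q$ which is normal in $S$, so it is trivial. The subgroup $T$ is strongly closed.

\subsection{The case $p\geq5$}

\begin{lemma}\label{Sub}
Let $p\geq5$, and let $\F$ be a minimal system with a pearl pair $Q,Q^*$. Then $\F$ contains $\PP(p)$, the fusion system of $L_3(p)$, or (for $p=7$) that of $He$.
\end{lemma}

\begin{proof}
The group $T=QQ^*$ is a Sylow $p$-subgroup of normal blocks of $N(Q)$ and $N(Q^*)$. We may assume that $T$ is fully normalized. Let $h$ and $h^*$ generate the two tori, and let $R$ and $Y$ be as in Section~\ref{Pearls}. Since $C(Q)=Q$, the group $N(T)/T$ embeds in $\Gamma L_2(q)$, and the stabilizer of a pearl in its linear part is a $p'$-group. Let $X=\<h,h^*\>T/T\leq GL_2(q)$.

Suppose first that $Y$ is a pearl. Its torus commutes with $h$ modulo $T$, since both lie in a $p'$-subgroup of the stabilizer of $Y$. We may choose the two tori to commute. Pick common eigenvectors $x\in Q\setminus R$ and $y\in Y\setminus R$. Then $T_0=\<x,y\>$ is extraspecial of order $p^3$, and is normalized by the subgroups of order $p-1$ of both tori. The automizers of $T_0\cap Q$ and $T_0\cap Y$ contain $SL_2(p)$. These automorphisms generate the fusion system of $L_3(p)$.

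Now suppose that $Y$ is not a pearl. The image of $h$ in $PGL_2(q)$ has even order $d=(q-1)/(3,q-1)$. No element of $X$ interchanges $Q$ and $Y$. So the involution in the image of $\<h\>$ lies in no fours subgroup of the image $\ov X$ of $X$. Also $\ov X$ is not cyclic, as $Y\neq Q^*$. By Dickson's list, $\ov X$ is a dihedral $p'$-group of twice odd order, or $O_p(X)\neq1$.

In the first case $d=2$, so $q=7$ and $\ov X\cong S_3$. The reflections $h^3$ and $(h^*)^3$ invert $Q/R$ and $Q^*/R$, respectively. If they generated a group of order $12$, then $(h^*)^3$ would be conjugate to $-h^3$, and $Q^*$ to $Y$. So $X\cong S_3\times C_3$. By \cite{RV}, $X$ and $SL_2(7)\leq Aut(Q)$ generate the fusion system of $He$.

In the second case $O_p(X)$ fixes $Y/R$ and has type $3$. We may assume that its preimage lies in $S$. This preimage has class at most $4$, so we pass to its Lie ring by the Lazard correspondence. Let $h_0$ generate the subgroup of order $p-1$ of $\<h\>$, and take weights modulo $p-1$. Choose $h_0$-eigenvectors $x\in Q\setminus R$ and $u\notin T$ of weights $-1$ and $3$. Then $pu\in C(T)=R$ has weight $3$, so $pu=0$. The element $y=[x,u]\in Y\setminus R$ has weight $2$, and $z=[x,y]\neq0$.

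The element $[y,u]\in R$ has weight $5$, so it vanishes for $p>5$. For $p=5$ the weights $3$ and $-1$ agree, and we make it vanish by adding an element of $Q$ to $u$. Then $\<x,u,y,z\>$, with the action of $h_0$, is the Lie ring of the group in (i). The automizer of $\<x,z\>$ contains $SL_2(p)$. So $\PP(p)\leq\F$.
\end{proof}

\textit{The proof of Theorem~\ref{B}.} The groups $G_2(q)$ and ${}^3D_4(q)$ contain $SL_3(p)$. The other groups in Theorem~\ref{A}(b) contain $Sp_4(p)$ or $PSp_4(p)$. So by Theorem~\ref{A} and Lemma~\ref{Sub}, every minimal system contains a listed system. A minimal non-solvable system is minimal, and is therefore listed.

Conversely, the listed systems are minimal. For $PSp_4(p)$ and $HN$ this is part of Theorem~\ref{A}. For the others it holds because systems on abelian groups are solvable, and because $S$ is normal in the normalizer of $Z(S)$ in $\PP(p)$. A proper factor system of a minimal system is a factor system of a local subsystem, so it is solvable. A non-solvable saturated subsystem of a minimal system is again minimal. So it remains to show that no listed system contains another.

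For $L_3(7)$ and $He$, the groups $Out_\F(S)$ have orders $12$ and $18$. In $\PP(p)$, the automizer of a non-abelian subgroup has $p'$-part at most $p-1$, which is too small for $L_3(p)$, $PSp_4(p)$ or $He$. In $PSp_4(p)$, no subgroup of order $p^2$ has $SL_2(p)$ in its automizer, by the Borel--Tits Theorem.

Finally consider $HN$ and its three local subgroups given above. Let $C=N(R)$ be the second and $M=N(V)$ the third, where $R<V$ have orders $5$ and $5^2$. The non-central chief factors of $M$ in $O_5(M)$ are natural modules, and $O_5(M)$ is a non-abelian $2$-generator group. So an elementary abelian $5$-subgroup whose automizer is irreducible and involves $L_2(5)$ is conjugate to $V$. This excludes $PSp_4(5)$.

The $16$ conjugates of $V$ containing $R$ lie in $O_5(C)$ and are permuted regularly by $2^{1+4}/\<-1\>$. So an element of $C$ normalizing two of them has the same eigenvalue on both modulo $R$, up to sign. A torus element of $L_3(5)$ would have eigenvalues $\lambda^{-1}$ and $\lambda^2$, of orders $4$ and $2$. This excludes $L_3(5)$.

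A copy of $\PP(5)$ would give a $5$-element of $C$ acting non-trivially on a non-degenerate $2$-dimensional subspace of $O_5(C)/R$. But a $5$-element outside $O_5(C)$ has a single Jordan block on this space. Its only invariant $2$-dimensional subspace is totally isotropic. This completes the proof. \hfill$\Box$

\subsection{The case $p=3$}

\textit{The proof of Theorem~\ref{C}.} Let $q=3^{2^k}$, let $\kappa$ be a non-square in $GF(q)$, and set $\F=\PP(q,\kappa)$. Every non-trivial strongly closed subgroup contains $T$, so proper factor systems of $\F$ are solvable. Let $\E$ be a non-solvable saturated subsystem on $S_1\leq S$. We show that $\E=\F$.

A morphism defined on a subgroup which lies in no conjugate of $Q$ is induced by $S\<h\>$. Morphisms between subgroups of $Q$ are induced by $SL_2(q)$. So every essential subgroup of $\E$ has the form $S_1\cap Q^s$, and lies in no point of $Q^s$. We may assume that $X=S_1\cap Q$ is essential. Set $T_1=S_1\cap T=N_{S_1}(X)$ and $q_0=|T_1/X|$.

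By Dickson's list, $O^{3'}(Aut_\E(X))$ is $SL_2(q_0)$ for a subfield $GF(q_0)$, or it is $SL_2(5)$ with $q_0=3$. So $|X/X\cap R|\geq q_0$, with equality only if $X$ is a natural $SL_2(q_0)$-module. An element of $Aut_\E(X)$ normalizing $Aut_{T_1}(X)$ extends to $T_1$. As $T_1$ is non-abelian, Alperin's Theorem shows that it extends to $S_1$.

\claim{1}{$S_1\not\leq T$.}

Otherwise $X\unlhd S_1$ and $S_1/X$ is abelian. As $\E$ is not solvable, it has a second essential subgroup $X^*$, and $1\neq[X,X^*]\leq R$. Let $t,t^*\in Aut_\E(S_1)$ invert $X$ and $X^*$, respectively. Both invert $[X,X^*]$, so $tt^*$ is induced by an element of $S$. By saturation $tt^*$ is inner, and so it centralizes $S_1/S_1\cap R$. Then $t$ inverts $X$ and $X^*$ modulo $R$, and centralizes $[X,X^*]$. This contradiction proves (1).

\medskip
Choose $u=wy(\nu)v(x')\in S_1$ with $\mu:=\mu(w)\neq0$. Then $[X,u]X/X\leq T_1/X$ has order $|X/X\cap R|$. So $X$ is a natural $SL_2(q_0)$-module, and $S_1\cap R$ has dimension $1$ over $GF(q_0)$. Choose $v\in X\cap v(x)R$ with $x\neq0$. Then $S_1\cap R$ contains
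$$[v,u,v]=z(\pm x^2\mu),\qquad [v,u,u]=z(\pm xx'\mu),\qquad u^3=z(\kappa\mu^{1/3}+x'^2\mu).$$
The first two elements show that $x'\in GF(q_0)x$. The third then shows that $\kappa\in GF(q_0)(x\mu^{1/3})^2$. Every element of a proper subfield of $GF(q)$ is a square in $GF(q)$. Hence $q_0=q$.

Thus $X=Q$, $T_1=T$ and $Aut_\E(Q)=SL_2(q)$. The torus extends to $S_1$ and acts irreducibly on $S/T$. So $S_1=S$ and $\E=\F$. This shows that $\F$ is minimal non-solvable.

It remains to see that $\F$ and $\PP(p)$ are exotic. A minimal non-solvable system is simple, so if it is realizable, then it is realized by a simple group. By \cite{FF}, the fusion system of a simple group with a proper non-trivial strongly closed $p$-subgroup has a non-trivial normal $p$-subgroup. As $T$ is strongly closed, neither system is realizable. \hfill$\Box$

\end{document}
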